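\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\quot}{\twoheadleftarrow}
\newcommand{\res}{{\restriction}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fin}{\mathrm{Fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim.} }{\hfill$\rule{0.4em}{0.4em}$\par\smallskip}

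\begin{document}

\begin{abstract}
We show that epimorphism between countable torsion-free abelian groups is a complete analytic quasi-order, and in fact an invariantly universal one. This answers a question of Gao, Li, Nies and Paolini. More generally, the same conclusion holds in every class of groups closed under subgroups and direct products, unless all the countable groups in the class are direct sums of cyclic groups.
\end{abstract}

\title[Epimorphisms in abelian groups and in prevarieties]{The epimorphism relation is complete on torsion-free abelian groups and on every nonabelian prevariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The groups with domain $\omega$ form a standard Borel space, on which isomorphism and embeddability are analytic relations. Both are known to attain their largest possible complexity on small classes of groups. Isomorphism is Borel complete on $2$-nilpotent groups of odd prime exponent by Friedman and Stanley~\cite{FS}, and on torsion-free abelian groups by Paolini and Shelah~\cite{PS}. By Calderoni and Thomas~\cite{CT}, embeddability of torsion-free abelian groups is a \emph{complete} analytic quasi-order, that is, every analytic quasi-order Borel reduces to it.

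Write $A\quot B$ when $A$ is a homomorphic image of $B$. For graphs this quasi-order is complete by a theorem of Camerlo~\cite{Cam}. Gao, Li, Nies and Paolini~\cite{GLNP} used Coxeter groups to prove that it is complete on the space of all countable groups, and they asked whether it remains so on abelian groups. Genevois and Paolini~\cite[Theorem~1.5]{GP} have since shown, by small cancellation methods, that on perfect groups it has the following stronger property, which comes from \cite{FMR,CMMR}. An analytic quasi-order $\preccurlyeq$ on countable groups is \emph{invariantly universal on} a class $\mathcal P$ if every analytic quasi-order is Borel bireducible with the restriction of $\preccurlyeq$ to some isomorphism-invariant Borel set of countable groups contained in $\mathcal P$. Our first result answers the question from \cite{GLNP} in this strong form.

\begin{theorem}\label{th_abelian}
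The relation $\quot$ is invariantly universal on the class of torsion-free abelian groups. In particular, on the space of countable torsion-free abelian groups it is a complete analytic quasi-order, and bi-epimorphism is a complete analytic equivalence relation.
\end{theorem}

This is one case of a dichotomy. A \emph{prevariety} is a class of groups closed under isomorphism, subgroups and unrestricted direct products.

\begin{theorem}\label{th_main}
For every prevariety $\mathcal P$ of groups, exactly one of the following holds.
\begin{enumerate}[(1)]
\item Every countable group in $\mathcal P$ is a direct sum of cyclic groups.
\item The relation $\quot$ is invariantly universal on $\mathcal P$.
\end{enumerate}
In case (1), $\mathcal P$ has only countably many countable members up to isomorphism.
\end{theorem}

\begin{corollary}\label{cor_var}
Let $\mathcal P$ be a variety, or more generally a quasivariety, of groups. Then $\quot$ is a complete analytic quasi-order on the countable groups in $\mathcal P$ if and only if $\mathcal P$ is not a class of abelian groups of bounded exponent.
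\end{corollary}

For example, alternative (2) holds for the $2$-nilpotent groups of a given odd prime exponent, for the residually free groups, and for the subgroups of direct powers of any one nonabelian group. The theorem of Genevois and Paolini is not a special case, since the perfect groups do not form a prevariety. We also obtain two results on embeddings, the first of which strengthens the theorem of Calderoni and Thomas.

\begin{theorem}\label{th_emb}
\begin{enumerate}[(1)]
\item Embeddability is invariantly universal on the class of torsion-free abelian groups.
\item Topological embeddability of compact connected metrizable abelian groups is a complete analytic quasi-order.
\end{enumerate}
\end{theorem}

The proof has three parts. In Section~\ref{sec_univ} we show that invariant universality follows once we have reductions that send distinct points to nonisomorphic groups. The usual criterion \cite[Theorem~4.2]{CMMR} also requires a Borel computation of automorphism groups, and we remove this requirement by a Baire category argument. In Section~\ref{sec_nonab} we code graphs into subgroups of a direct power of an arbitrary nonabelian group. As in \cite{GLNP}, injective homomorphisms of graphs become epimorphisms in the opposite direction. In Section~\ref{sec_ab} we turn the normal form of Louveau and Rosendal~\cite{LR} into free abelian groups with operators, and code these into subgroups of a direct power of an arbitrary countable torsion-free abelian group that is not free. The use of algebraically independent scalars to code operators goes back to Corner~\cite{Cor}; see \cite{Prz,CT,LU} for related codings.

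Theorem~\ref{th_abelian} settles the case of the ring $\Z$ in the following problem.

\begin{question}
Over which countable rings is the epimorphism relation between countable modules a complete analytic quasi-order?
\end{question}

\section{Preliminaries}

When countable groups or graphs are regarded as points of a Borel space, their domain is $\omega$. Graphs are undirected and have no loops. Following \cite{GLNP}, $\Delta\preccurlyeq_1\Gamma$ means that there is an injective homomorphism from the graph $\Delta$ to the graph $\Gamma$. For a group $S$, we write $S'$ for the commutator subgroup, $S^I$ for the unrestricted direct power, and $S^{(I)}$ for the normal subgroup of $S^I$ consisting of the elements of finite support.

\begin{definition}
Let $R$ be a quasi-order on a standard Borel space and let $\preccurlyeq$ be a quasi-order on countable groups. A Borel reduction $x\mapsto G_x$ of $R$ to $\preccurlyeq$ is \emph{separating} if $G_x\not\cong G_y$ whenever $x\neq y$.
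\end{definition}

\begin{observation}\label{obs_borel}
Suppose that the groups $G_x$ are infinite subgroups of one countable group $\Theta$, and that $\{x: g\in G_x\}$ is Borel for each $g\in\Theta$. Listing each $G_x$ according to a fixed enumeration of $\Theta$ turns $x\mapsto G_x$ into a Borel map to the space of countable groups.
\end{observation}

\begin{fact}[{\cite[Theorem~3.1]{LR}; see also \cite[Section~3]{CMMR}}]\label{fact_trees}
Embeddability between countable combinatorial trees (connected acyclic graphs) is a complete analytic quasi-order.
\end{fact}

\begin{fact}[{\cite[Theorem~2.4]{LR}}]\label{fact_LR}
For every analytic quasi-order $R$ on $2^\omega$ there is a tree $T$ on $2\times2\times\omega$ with the following properties, where sums and inequalities of sequences are taken coordinatewise.
\begin{enumerate}[(i)]
\item $xRy$ if and only if there is $\beta\in\omega^\omega$ with $(x\res n,y\res n,\beta\res n)\in T$ for all $n$.
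\item If $(u,v,s)\in T$ and $s\leq s'$, then $(u,v,s')\in T$.
\item $(u,u,0^n)\in T$ for every $u\in2^n$.
\item If $(u,v,s)\in T$ and $(v,w,s')\in T$, then $(u,w,s+s')\in T$.
\end{enumerate}
\end{fact}

As in \cite{FMR}, one may require in addition:
\begin{enumerate}
\item[(v)] If $(u,v,0^n)\in T$, then $u=v$.
\end{enumerate}
Indeed, keep only those $(u,v,s)\in T$ for which $s(i)=0$ implies $u(i)=v(i)$ for every $i$. This preserves (ii)--(iv). It preserves (i) because, by (ii), we may add $1$ to every entry of a witness $\beta$.

\begin{fact}[P.~Hall \cite{Hall}]\label{fact_hall}
Finitely generated metabelian groups are residually finite.
\end{fact}

\begin{fact}[{\cite[\S\S17, 19, 25]{Fuchs}}]\label{fact_ab}
\begin{enumerate}[(1)]
\item An abelian group of finite exponent is a direct sum of cyclic groups.
\item A countable torsion-free abelian group is free if all its subgroups of finite rank are free.
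\item For $r<\omega$, every infinite subgroup of $\Z(p^\infty)^r$ contains a copy of the Pr\"ufer group $\Z(p^\infty)$.
\end{enumerate}
\end{fact}

\section{Separating reductions yield invariant universality}\label{sec_univ}

\begin{proposition}\label{prop_univ}
Let $\mathcal P$ be a class of groups closed under isomorphism, and let $\preccurlyeq$ be an isomorphism-invariant analytic quasi-order on countable groups. Suppose that every analytic quasi-order on $2^\omega$ has a separating reduction to $\preccurlyeq$ with values in $\mathcal P$. Then $\preccurlyeq$ is invariantly universal on $\mathcal P$.
\end{proposition}

\begin{proof}
Let $R$ be an analytic quasi-order on a standard Borel space $Y$. We may take $Y$ to be a Borel subset of $2^\omega$, and we extend $R$ to $2^\omega$ by adding the diagonal. We first construct a quasi-order that contains a copy of $R$ inside every comeager set.

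Let $W$ be the discrete free abelian group with basis $\{[u,v]:u,v\in2^{<\omega}\}$, and let $X$ be the Polish group $W^\omega$. For $x\in 2^\omega$ and for $\alpha\in2^\omega$ with infinitely many ones, define $e_{\alpha,x}\in X$ by
\[
e_{\alpha,x}(n)=\alpha(n)\cdot[\alpha\res n,x\res n].
\]
These elements are linearly independent over $\Z$. Indeed, in a finite linear combination the coefficient of $e_{\alpha,x}$ can be read off from any sufficiently large coordinate $n$ with $\alpha(n)=1$. Put $zQz'$ if $z'-z$ is a finite, possibly empty, sum of elements of the form $e_{\alpha,y}-e_{\alpha,x}$ with $xRy$, where $\alpha$ may vary from term to term. Then $Q$ is an analytic quasi-order on $X$.

\begin{claim}\label{cl_copy}
For all $z$ and $\alpha$, the continuous injection $x\mapsto z+e_{\alpha,x}$ reduces $R$ to $Q$.
\end{claim}
\begin{claimproof}
The map clearly sends $R$-related pairs to $Q$-related pairs. Suppose that $(z+e_{\alpha,x})\,Q\,(z+e_{\alpha,y})$. By independence there is a homomorphism $\ell$ from the span of all the $e_{\gamma,w}$ to $\Z$ with $\ell(e_{\gamma,w})=1$ if $xRw$, and $\ell(e_{\gamma,w})=0$ otherwise. Since $R$ is transitive, $\ell$ is nonnegative on each term allowed in the definition of $Q$. Hence $\ell(e_{\alpha,y})\geq\ell(e_{\alpha,x})=1$, and so $xRy$.
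\end{claimproof}

\begin{claim}\label{cl_generic}
For every comeager $C\subseteq X$ there are $z$ and $\alpha$ such that $z+e_{\alpha,x}\in C$ for all $x\in2^\omega$.
\end{claim}
\begin{claimproof}
Let $C\supseteq\bigcap_kO_k$ with each $O_k$ dense and open. We build $z$ and $\alpha$ by finite extensions. Suppose that $z\res n$ and $\alpha\res n$ have been defined before stage $k$. As $x$ varies, $(z+e_{\alpha,x})\res n$ takes finitely many values, and these are already determined. Treating them one at a time, we find a single $\rho\in W^{<\omega}$ such that each of these values, followed by $\rho$, determines a basic open subset of $O_k$. Append $\rho$ to $z$ and the same number of zeros to $\alpha$. This ensures that $z+e_{\alpha,x}\in O_k$ for all $x$. End the stage by appending $0$ to $z$ and $1$ to $\alpha$.
\end{claimproof}

Since $X$ is Borel isomorphic to $2^\omega$, there is a separating reduction $z\mapsto G_z\in\mathcal P$ of $Q$ to $\preccurlyeq$. For each finite partial injection $\sigma$ of $\omega$, the set
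\[
X_\sigma=\{z\in X:\sigma\text{ extends to an automorphism of }G_z\}
\]
is analytic, so it has the Baire property. Choose a comeager set $C$ such that every $X_\sigma\cap C$ is relatively open in $C$. Take $z,\alpha$ from Claim~\ref{cl_generic} and put $H_x=G_{z+e_{\alpha,x}}$. By Claim~\ref{cl_copy}, $x\mapsto H_x$ is a separating reduction of $R$ to $\preccurlyeq$. Moreover, for each $\sigma$ the set of $x$ such that $\sigma$ extends to an automorphism of $H_x$ is open.

We finish with the selector argument of \cite[Theorem~4.2]{CMMR}. For $g\in S_\infty$, the coset $g\Aut(H_x)$ contains an extension of $\sigma$ if and only if $g^{-1}\circ\sigma$ extends to an automorphism of $H_x$. So $(x,g)\mapsto g\Aut(H_x)$ is a Borel map into the Effros space of closed subsets of $S_\infty$. Let $d$ be a Borel function choosing a point from each nonempty closed set \cite[Theorem~12.13]{Kec}. The set
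\[
Z=\{(x,g)\in Y\times S_\infty: d(g\Aut(H_x))=g\}
\]
is Borel. Let $g\cdot H_x$ denote the group obtained by transporting $H_x$ along $g$. The Borel map $(x,g)\mapsto g\cdot H_x$ is injective on $Z$, and its range $\mathcal B\subseteq\mathcal P$ is the closure of $\{H_x:x\in Y\}$ under isomorphism. By the Lusin--Souslin theorem \cite[Corollary~15.2]{Kec}, $\mathcal B$ is Borel and the inverse map is Borel. The first coordinate of the inverse reduces ${\preccurlyeq}\res\mathcal B$ to $R\res Y$, and $x\mapsto H_x$ is a reduction in the other direction.
\end{proof}

\section{The nonabelian construction}\label{sec_nonab}

\begin{definition}
A graph is \emph{admissible} if it has no triangles and each of its vertices has at least two neighbours.
\end{definition}

\begin{lemma}\label{lem_graphs}
For every analytic quasi-order $R$ on $2^\omega$ there is a Borel reduction $x\mapsto\Gamma_x$ of $R$ to $\preccurlyeq_1$ such that the graphs $\Gamma_x$ are admissible and $\Gamma_x\not\cong\Gamma_y$ for $x\neq y$.
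\end{lemma}

\begin{proof}
By Fact~\ref{fact_trees}, take a Borel reduction $x\mapsto T_x$ of $R$ to embeddability of infinite combinatorial trees. Form $T_x^*$ by attaching to each vertex of $T_x$ a $4$-cycle whose other three vertices are new. The old vertices are exactly those of degree at least $3$. So an injective homomorphism $T_x^*\to T_y^*$ restricts to an injective homomorphism $T_x\to T_y$, and between trees such a map is an embedding. Conversely, every embedding $T_x\to T_y$ extends to the attached cycles. Thus $xRy$ if and only if $T_x^*\preccurlyeq_1T_y^*$.

Let $Y_x$ be the forest consisting of infinitely many $\aleph_0$-regular trees, together with one $(n+2)$-regular tree for each $n$ with $x(n)=1$. Every countable forest embeds into $Y_x$. Let $\Gamma_x$ be the disjoint union of $T_x^*$ and $Y_x$. It is admissible, and its isomorphism type determines $x$. Since $T_x^*$ is connected and contains a cycle, an injective homomorphism $\Gamma_x\to\Gamma_y$ sends $T_x^*$ into $T_y^*$. Hence $\Gamma_x\preccurlyeq_1\Gamma_y$ if and only if $T_x^*\preccurlyeq_1T_y^*$.
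\end{proof}

\begin{lemma}\label{lem_S}
Every nonabelian group has a subgroup $S=\langle a,c\rangle$ for which there are a nonabelian quotient $\bar S$ of $S$ and a prime $p$ with the following property:
\begin{equation}\tag{$*$}\label{star}
\text{if $\bar c^{\,k}$ centralizes a nonabelian normal subgroup of $\bar S$, then $p\mid k$.}
\end{equation}
\end{lemma}

\begin{proof}
Take noncommuting elements $a,c_0$. Let $N$ be maximal among the normal subgroups of $\langle a,c_0\rangle$ that omit $[a,c_0]$, and use bars for images modulo $N$.

Suppose first that some positive power of $\bar c_0$ commutes with $\bar a$, and let $n>1$ be the least such exponent. Choose a prime $p\mid n$, and put $c=c_0^{n/p}$ and $\bar S=\langle\bar a,\bar c\rangle$. Then $\bar S$ is nonabelian and $\bar c^{\,p}$ is central in it. If $p\nmid k$ and $\bar c^{\,k}$ centralizes $L\trianglelefteq\bar S$, then so does $\bar c$. In that case $\bar S/C_{\bar S}(L)$ is cyclic. As $L/Z(L)$ embeds into this group, $L$ is abelian.

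Otherwise put $c=c_0$ and $\bar S=S/N$, so that $\bar c$ has infinite order. By the maximality of $N$, every nontrivial normal subgroup of $\bar S$ contains $\bar S'\neq1$. Since $\bar S$ is infinite, it is not residually finite, and so $\bar S'$ is nonabelian by Fact~\ref{fact_hall}. If $1\neq L\trianglelefteq\bar S$, then $C_{\bar S}(L)=1$, for otherwise both $L$ and $C_{\bar S}(L)$ would contain $\bar S'$. Thus $\bar c^{\,k}$ centralizes $L$ only if $k=0$, and any prime $p$ will do.
\end{proof}

For the rest of this section, fix $S$, $a$, $c$, $\bar S$ and $p$ as in Lemma~\ref{lem_S}.

\begin{definition}
Let $V=\Z^{(\omega)}$. For a finite set $e\subseteq\omega$ and $v\in V$, put $\chi_e(v)=\sum_{s\in e}v(s)$, and let $\bar\chi_e\colon V/pV\to\F_p$ be the induced linear form. For a graph $\Gamma$ on $\omega$, let $\Sigma(\Gamma)$ consist of the singletons $\{s\}$ for $s\in\omega$ and the edges $\{s,t\}$ of $\Gamma$. Let $I_\Gamma=\Sigma(\Gamma)\times\omega$. For $v\in V$ define $c^v\in S^{I_\Gamma}$ by $c^v(e,n)=c^{\chi_e(v)}$, and put
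\[
H(\Gamma)=\{bc^v: b\in S^{(I_\Gamma)},\ v\in V\}\leq S^{I_\Gamma}.
\]
For $i\in I_\Gamma$, we write $S_i$ for the copy of $S$ at coordinate $i$.
\end{definition}

Each $S_i$ is normal in $H(\Gamma)$. Since the elements $c^v$ commute with one another, $H(\Gamma)'=(S')^{(I_\Gamma)}$. If $\langle c\rangle\cong\Z/m\Z$ with $m\geq0$, then $c^v$ has finite support if and only if $v\in mV$, in which case $c^v=1$. Therefore
\[
H(\Gamma)\cong S^{(I_\Gamma)}\rtimes V/mV.
\]
The right-hand side is a subgroup of the corresponding semidirect product for the complete graph on $\omega$, so $\Gamma\mapsto H(\Gamma)$ is Borel by Observation~\ref{obs_borel}. By \eqref{star} we have $p\mid m$. Hence there is an epimorphism
\[
\kappa_\Gamma\colon H(\Gamma)\to V/pV,\qquad bc^v\mapsto v+pV.
\]

\begin{lemma}\label{lem_descend}
For every epimorphism $\varphi\colon H(\Gamma)\to H(\Delta)$ there is a unique linear surjection $\bar\varphi\colon V/pV\to V/pV$ with $\kappa_\Delta\circ\varphi=\bar\varphi\circ\kappa_\Gamma$.
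\end{lemma}

\begin{proof}
For a group $H$, let $\Fin(H)$ be the set of $g\in H$ such that $\{[g,h]:h\in H\}$ is contained in the normal closure in $H$ of a finite subset of $H'$. An epimorphism $H_1\to H_2$ sends $\Fin(H_1)$ into $\Fin(H_2)$. It therefore suffices to show that, for every $\Gamma$, the kernel of $\kappa_\Gamma$ is generated by $\Fin(H(\Gamma))$ and the $p$-th powers.

Let $b\in S^{(I_\Gamma)}$ have support $J$. All the commutators $[b,h]$ lie in $\prod_{i\in J}S_i'$, which is the normal closure of finitely many copies of $[a,c]$. So $b\in\Fin(H(\Gamma))$. Every element of the kernel has the form $b(c^v)^p$, and this gives one inclusion.

Conversely, the $p$-th powers lie in the kernel. Let $g=bc^v\in\Fin(H(\Gamma))$. There is a finite set $J\subseteq I_\Gamma$ that contains the supports of all the $[g,h]$. Taking $h\in S_i$ shows that $g(i)$ is central in $S$ for every $i\notin J$. Given $s\in\omega$, apply this to $i=(\{s\},n)$ with $n$ large. We find that $c^{v(s)}$ is central in $S$, so $p\mid v(s)$ by \eqref{star}. Thus $\kappa_\Gamma(g)=0$.
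\end{proof}

\begin{lemma}\label{lem_forms}
Let $\varphi\colon H(\Gamma)\to H(\Delta)$ be an epimorphism. For every $d\in\Sigma(\Delta)$ there is $e\in\Sigma(\Gamma)$ such that $\bar\chi_d\circ\bar\varphi$ is a nonzero multiple of $\bar\chi_e$.
\end{lemma}

\begin{proof}
For $n\in\omega$, let $\theta_n\colon H(\Gamma)\to\bar S$ be the composition of $\varphi$, evaluation at $(d,n)$, and the quotient map $S\to\bar S$. This map is onto, so it is nontrivial on $H(\Gamma)'=(S')^{(I_\Gamma)}$. Hence there is $i_n=(e_n,k_n)\in I_\Gamma$ such that the normal subgroup $L_n=\theta_n(S_{i_n})$ of $\bar S$ is nonabelian. The set $\Sigma(\Gamma)\cup\{\emptyset\}$ is closed in $2^\omega$. So there is an infinite set $J\subseteq\omega$ along which $e_n$ converges to some $e\in\Sigma(\Gamma)\cup\{\emptyset\}$.

Let $v\in V$ satisfy $\chi_e(v)=0$, and write $\varphi(c^v)=bc^w$. Since $v$ and $b$ have finite support, for large $n\in J$ we have $\chi_{e_n}(v)=0$ and $b(d,n)=1$. For such an $n$, the element $c^v$ centralizes $S_{i_n}$. Therefore $\theta_n(c^v)=\bar c^{\,\chi_d(w)}$ centralizes $L_n$, and $p\mid\chi_d(w)$ by \eqref{star}.

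This shows that the homomorphism $V\to\F_p$ given by $v\mapsto\bar\chi_d(\bar\varphi(v+pV))$ vanishes on $\ker\chi_e$. It is nonzero because $\bar\varphi$ is onto. It follows that $e\neq\emptyset$, and that this homomorphism factors through the surjection $\chi_e\colon V\to\Z$.
\end{proof}

\begin{theorem}\label{th_nonab}
Let $\Gamma$ and $\Delta$ be admissible graphs on $\omega$. Then $\Delta\preccurlyeq_1\Gamma$ if and only if $H(\Delta)\quot H(\Gamma)$. Moreover, if $H(\Delta)\cong H(\Gamma)$, then $\Delta\cong\Gamma$.
\end{theorem}

\begin{proof}
An injective homomorphism $f\colon\Delta\to\Gamma$ gives an injection $I_\Delta\to I_\Gamma$, namely $(e,n)\mapsto(f[e],n)$. Composition with this injection is a homomorphism $S^{I_\Gamma}\to S^{I_\Delta}$. It maps $S^{(I_\Gamma)}$ onto $S^{(I_\Delta)}$ and sends $c^v$ to $c^{v\circ f}$. Since $v\mapsto v\circ f$ maps $V$ onto $V$, it maps $H(\Gamma)$ onto $H(\Delta)$.

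Conversely, let $\varphi\colon H(\Gamma)\to H(\Delta)$ be an epimorphism. The forms $\bar\chi_e$ for distinct nonempty sets $e$ are not proportional, so Lemma~\ref{lem_forms} defines a function $\sigma\colon\Sigma(\Delta)\to\Sigma(\Gamma)$. It is injective because $\bar\varphi$ is onto. Call a set of three distinct elements of $\Sigma(\Gamma)$, or of $\Sigma(\Delta)$, a \emph{line} if the corresponding forms are linearly dependent. Then $\sigma$ sends lines to lines.

In a dependence among three distinct forms $\bar\chi_e$, all the coefficients are nonzero. So each vertex that belongs to a member of a line belongs to at least two of its members. The union of a line therefore has at most three vertices, and it can have three only if the members of the line are the sides of a triangle. As there are no triangles, the lines are exactly the sets $\{\{s\},\{t\},\{s,t\}\}$ with $\{s,t\}$ an edge.

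Thus an edge lies on exactly one line, whereas by admissibility a singleton lies on at least two. Hence $\sigma(\{s\})=\{f(s)\}$ for some injection $f\colon\omega\to\omega$. If $\{s,t\}$ is an edge of $\Delta$, then $\{f(s)\}$ and $\{f(t)\}$ lie on a common line, so $f(s)$ and $f(t)$ are adjacent in $\Gamma$. This proves that $\Delta\preccurlyeq_1\Gamma$.

If $\varphi$ is an isomorphism, then $\varphi^{-1}$ induces $\bar\varphi^{-1}$, and hence it induces the inverse of $\sigma$. In that case $f$ is an isomorphism of graphs.
\end{proof}

\section{The abelian construction}\label{sec_ab}

\begin{lemma}\label{lem_A}
Every countable torsion-free abelian group that is not free contains a copy of a group $A$, with $\Z^r\leq A\leq\Q^r$ for some $r\geq1$, such that:
\begin{enumerate}[(1)]
\item every subgroup of $A$ of rank less than $r$ is finitely generated;
\item $A/\Z^r$ is isomorphic to $\Z(p^\infty)$ for some prime $p$, or to $\bigoplus_{p\in\pi}\Z/p\Z$ for some infinite set $\pi$ of primes.
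\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{fact_ab}(2) there is a subgroup $A_1$ of finite rank that is not finitely generated. Choose it of least rank $r$, and identify it with a group between $\Z^r$ and $\Q^r$. Then $A_1/\Z^r$ is an infinite subgroup of $(\Q/\Z)^r$. If one of its primary components is infinite, it contains a Pr\"ufer group by Fact~\ref{fact_ab}(3). Otherwise infinitely many of its primary components are nonzero. In both cases it has a subgroup as in (2), and we let $A$ be the preimage of that subgroup.
\end{proof}

\begin{notation}
Fix $A$ as in Lemma~\ref{lem_A}. Let $D$ be the subgroup of $\Q/\Z$ isomorphic to $A/\Z^r$, and let $\Lambda=\mathrm{End}(D)$. Thus $\Lambda$ is either the ring $\Z_p$ of $p$-adic integers or the ring $\prod_{p\in\pi}\F_p$. Every homomorphism $D\to\Q/\Z$ takes its values in $D$. So an isomorphism $\epsilon\colon D\to A/\Z^r\leq(\Q/\Z)^r$, which we now fix, is given by a tuple $(\epsilon_1,\dots,\epsilon_r)\in\Lambda^r$. Define $q\colon A\to D$ by $q(a)=\epsilon^{-1}(a+\Z^r)$.

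Let $\Omega$ be $\Q_p$ in the first case, and a nonprincipal ultraproduct of the fields $\F_p$, $p\in\pi$, in the second. Write $\lambda\mapsto\bar\lambda$ for the natural ring homomorphism $\Lambda\to\Omega$. In both cases $\Omega$ is a field of characteristic $0$, the image of $\Lambda$ is uncountable, and $\bar\lambda=0$ implies that $\lambda$ has infinite kernel in $D$. Let
\[
K=\Q(\bar\epsilon_1,\dots,\bar\epsilon_r)\subseteq\Omega.
\]
Since $K$ is countable, we can fix $\xi_0,\xi_1,\ldots\in\Lambda$ whose images $\bar\xi_k$ are algebraically independent over $K$. Tensor products are over $\Z$.
\end{notation}

\begin{lemma}\label{lem_indep}
The elements $\bar\epsilon_1,\dots,\bar\epsilon_r$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Suppose that $\sum_in_i\bar\epsilon_i=0$, where the integers $n_i$ have greatest common divisor $1$. Then $\eta=\sum_in_i\epsilon_i$ has infinite kernel. Define $\ell\colon\Q^r\to\Q$ by $\ell(x)=\sum_in_ix_i$. For $d\in\ker\eta$, the map $\ell$ sends the coset $\epsilon(d)\subseteq A$ onto $\Z$, so this coset meets $\ker\ell$. Thus $A\cap\ker\ell$ has infinite image in the torsion group $A/\Z^r$, and it is not finitely generated. This contradicts Lemma~\ref{lem_A}(1).
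\end{proof}

\begin{definition}
A \emph{system} is a countable free abelian group $M$ with endomorphisms $\phi_k$ for $k\in\omega$, called its \emph{operators}, such that $\phi_0$ is the identity and each element of $M$ is killed by all but finitely many $\phi_k$. We use the same symbols $\phi_k$ in all systems. A \emph{morphism} of systems is a homomorphism that commutes with the operators. A \emph{$K$-morphism} from $M$ to $N$ is a $K$-linear map $K\otimes M\to K\otimes N$ that commutes with the operators.

For a system $M$, the sum $\Phi=\sum_k\xi_k\otimes\phi_k$ is a well-defined endomorphism of $D\otimes M$ and of $\Lambda\otimes M$. Likewise $\bar\Phi=\sum_k\bar\xi_k\otimes\phi_k$ acts on $\Omega\otimes M$. Writing $q$ also for the induced map $A\otimes M\to D\otimes M$, we put
\[
G(M)=\{(a,b)\in(A\otimes M)^2: q(b)=\Phi q(a)\}.
\]
\end{definition}

Since $M$ is free, $G(M)$ embeds into $A^{(\omega)}$.

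\begin{lemma}\label{lem_exact}
A surjective (respectively, injective) morphism of systems $M\to N$ induces a surjective (respectively, injective) homomorphism $G(M)\to G(N)$.
\end{lemma}

\begin{proof}
A morphism commutes with $q$ and $\Phi$, so it induces a homomorphism $G(M)\to G(N)$. The maps $b\mapsto(0,b)$ and $(a,b)\mapsto a$ form an exact sequence
\[
0\to\Z^r\otimes M\to G(M)\to A\otimes M\to0
\]
which is natural in $M$. Tensoring with the torsion-free groups $\Z^r$ and $A$ preserves both surjections and injections. The five lemma now gives the result.
\end{proof}

\begin{lemma}\label{lem_reflect}
Let $M$ and $N$ be systems. If $\Hom(G(M),G(N))\neq0$, then there is a nonzero $K$-morphism from $M$ to $N$. If $G(M)\cong G(N)$, then there is a bijective one.
\end{lemma}

\begin{proof}
Let $L_M=M^r\oplus M^r$, so that $L_M\leq G(M)\leq\Q\otimes L_M$. A homomorphism $f\colon G(M)\to G(N)$ extends to a $\Q$-linear map $\Q\otimes L_M\to\Q\otimes L_N$, and then to an $\Omega$-linear map $\Omega\otimes L_M\to\Omega\otimes L_N$. We denote these extensions by $f$ as well. We abbreviate $(\epsilon_1\mu,\dots,\epsilon_r\mu)$ to $\epsilon\mu$, and similarly for $\bar\epsilon\mu$. Put
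\[
E_M=\{(\bar\epsilon\mu,\bar\epsilon\bar\Phi\mu):\mu\in\Omega\otimes M\}\leq\Omega\otimes L_M.
\]

\begin{claim}\label{cl_E}
$f(E_M)\subseteq E_N$.
\end{claim}
\begin{claimproof}
Inside $(\Q\otimes L_M)/L_M=(\Q/\Z)\otimes L_M$ we have
\[
G(M)/L_M=\{(\epsilon y,\epsilon\Phi y):y\in D\otimes M\}.
\]
For a free abelian group $L$, regard $\lambda=\sum_j\lambda_j\otimes l_j\in\Lambda\otimes L$ as the homomorphism $d\mapsto\sum_j\lambda_j(d)\otimes l_j$ from $D$ to $D\otimes L$. This identifies $\Lambda\otimes L$ with the homomorphisms that have only finitely many nonzero coordinates with respect to a basis of $L$. Define
\[
\tau_M=\{\lambda\in\Lambda\otimes L_M:\lambda(D)\subseteq G(M)/L_M\}.
\]
The map $y\mapsto\epsilon y$ is injective on $D\otimes M$. So each $\lambda\in\tau_M$ equals $(\epsilon\mu,\epsilon\Phi\mu)$ for a unique homomorphism $\mu\colon D\to D\otimes M$, and $\mu$ has finitely many nonzero coordinates because $\epsilon\mu$ does. Hence
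\[
\tau_M=\{(\epsilon\mu,\epsilon\Phi\mu):\mu\in\Lambda\otimes M\},
\]
and $E_M$ is the $\Omega$-span of the images $\bar\lambda\in\Omega\otimes L_M$ of the elements $\lambda\in\tau_M$.

Let $\lambda=\sum_j\lambda_j\otimes l_j\in\tau_M$. Choose $n\geq1$ with $nf(l_j)\in L_N$ for all $j$, and put $\lambda'=\sum_j\lambda_j\otimes nf(l_j)$. Given $d\in D$, choose rational numbers $\rho_j$ that represent the $\lambda_j(d)$. Then $g=\sum_j\rho_jl_j$ lies in $G(M)$, and $nf(g)\in G(N)$ represents $\lambda'(d)$. So $\lambda'\in\tau_N$, and $f(\bar\lambda)=n^{-1}\bar\lambda'\in E_N$.
\end{claimproof}

Write $f$ as a $2\times2$ matrix of maps $f_{ij}\colon(\Q\otimes M)^r\to(\Q\otimes N)^r$. After extending scalars, define $K$-linear maps
\[
g_{ij}\colon K\otimes M\to(K\otimes N)^r,\qquad g_{ij}(\mu)=f_{ij}(\bar\epsilon\mu),
\]
and extend them $\Omega$-linearly. Let $\mu\in K\otimes M$. By Claim~\ref{cl_E} there is $\nu\in\Omega\otimes N$ with
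\begin{equation}\label{eq_nu}
g_{11}\mu+g_{12}\bar\Phi\mu=\bar\epsilon\nu,\qquad g_{21}\mu+g_{22}\bar\Phi\mu=\bar\epsilon\bar\Phi\nu.
\end{equation}
Let the operators act coordinatewise on $r$-tuples. Applying $\bar\Phi$ to the first equation and comparing with the second, we get
\[
g_{21}\mu+\sum_k\bar\xi_k\,g_{22}\phi_k\mu=\sum_k\bar\xi_k\,\phi_kg_{11}\mu+\sum_{k,l}\bar\xi_k\bar\xi_l\,\phi_kg_{12}\phi_l\mu.
\]
Both sides are polynomials in the $\bar\xi_k$ with coefficients in $(K\otimes N)^r$, so we may compare coefficients. Since $\phi_0$ is the identity and $\mu$ is arbitrary, the monomials $1$, $\bar\xi_0^2$ and $\bar\xi_0$ give $g_{21}=0$, $g_{12}=0$ and $g_{22}=g_{11}$. The monomial $\bar\xi_k$ then gives $g_{11}\phi_k=\phi_kg_{11}$.

The first equation of \eqref{eq_nu} now reads $g_{11}\mu=\bar\epsilon\nu$. As $\bar\epsilon_1$ is a nonzero element of $K$, the vector $\nu$ lies in $K\otimes N$, and $h\colon\mu\mapsto\nu$ is a $K$-morphism. It satisfies
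\[
f(\bar\epsilon\mu,\bar\epsilon\mu')=(\bar\epsilon h\mu,\bar\epsilon h\mu')\qquad\text{for all }\mu,\mu'\in K\otimes M.
\]
This formula determines $h$, so the assignment $f\mapsto h$ respects identities and composition. In particular $h$ is bijective if $f$ is an isomorphism. Finally, suppose that $h=0$. For all $m\in M$ and all $i,j$ we then have
\[
0=f_{ij}(\bar\epsilon m)=\bar\epsilon_1f_{ij}(m,0,\dots,0)+\dots+\bar\epsilon_rf_{ij}(0,\dots,0,m).
\]
The values of $f_{ij}$ on the right lie in $(\Q\otimes N)^r$, so they all vanish by Lemma~\ref{lem_indep}. Hence $f=0$.
\end{proof}

We now code a quasi-order into systems. In \cite{LR}, a witness $\beta$ to $xRy$ acts on sequences $s\in\omega^n$ by the injection $s\mapsto s+\beta\res n$. We let it act on $\Z^n$ instead, where it is a bijection. This is the source of our epimorphisms.

\begin{definition}\label{def_systems}
Let $R$ be an analytic quasi-order on $2^\omega$, and let $T$ satisfy (i)--(iv) of Fact~\ref{fact_LR} together with (v). For $n\in\omega$, let $P_n=\Z[t_0^{\pm1},\dots,t_{n-1}^{\pm1}]$, with its basis of monomials $t^s$ for $s\in\Z^n$. For $x\in2^\omega$ and $u\in2^n$, let $U^x_u$ be the additive subgroup of $P_n$ generated by $\{t^s:(u,x\res n,s)\in T\}$. Define free abelian groups
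\[
M^x=\bigoplus_{n\in\omega}P_n\oplus\bigoplus_{u\in2^{<\omega}}P_{|u|}/U^x_u,\qquad
N^x=\bigoplus_{n\in\omega}P_n\oplus\bigoplus_{u\in2^{<\omega}}U^x_u.
\]
Their operators, enumerated independently of $x$, are the identity and the following maps, each extended by zero on all the other summands:
\begin{enumerate}[(a)]
\item for each displayed summand, the identity map of that summand;
\item for $i<n$, multiplication by $t_i$ on $P_n$;
\item for each $n$, the ring homomorphism $P_{n+1}\to P_n$ that substitutes $1$ for $t_n$;
\item for each $u$, the quotient map $P_{|u|}\to P_{|u|}/U_u^x$ in the case of $M^x$, and the inclusion $U_u^x\to P_{|u|}$ in the case of $N^x$.
\end{enumerate}
Only finitely many operators are nonzero on any one summand, so $M^x$ and $N^x$ are systems.
\end{definition}

\begin{theorem}\label{th_ab}
With the notation of Definition~\ref{def_systems}, the maps $x\mapsto G(M^x)$ and $x\mapsto G(N^x)$ are Borel, and each sends distinct points to nonisomorphic groups. For all $x,y\in2^\omega$ we have
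\begin{align*}
xRy&\iff G(M^y)\quot G(M^x)\iff\Hom(G(M^x),G(M^y))\neq0,\\
xRy&\iff G(N^x)\text{ embeds into }G(N^y)\iff\Hom(G(N^x),G(N^y))\neq0.
\end{align*}
\end{theorem}

\begin{proof}
Identify $P_{|u|}/U^x_u$ with the span of the monomials outside $U^x_u$. Then $M^x$ and $N^x$ are spanned by subsets of the monomial basis of the fixed group $M^*=\bigoplus_nP_n\oplus\bigoplus_uP_{|u|}$. These subsets, and the values of the operators on them, depend continuously on $x$. So Observation~\ref{obs_borel} applies with $\Theta=(A\otimes M^*)^2$.

Suppose that $xRy$, and let $\beta$ be a witness as in (i). By (iv), $t^{\beta\res n}U^x_u\subseteq U^y_u$ for all $u\in2^n$. Multiplication by $t^{\beta\res n}$ is a bijection of $P_n$, and these bijections commute with the maps in (b) and (c). Hence they induce a surjective morphism $M^x\to M^y$ and an injective morphism $N^x\to N^y$. By Lemma~\ref{lem_exact} we obtain an epimorphism $G(M^x)\to G(M^y)$ and an embedding $G(N^x)\to G(N^y)$. Both are nonzero. By Lemma~\ref{lem_reflect}, the remaining assertions follow from the next claim.

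\begin{claim}
Let $h$ be a $K$-morphism from $M^x$ to $M^y$, or from $N^x$ to $N^y$. If $h\neq0$, then $xRy$. If $h$ is bijective, then $x=y$.
\end{claim}
\begin{claimproof}
By (a), $h$ respects the summands. By (b), it acts on $K\otimes P_n$ as multiplication by a Laurent polynomial $w_n$. By (c), $w_n$ is obtained from $w_{n+1}$ by setting $t_n=1$. By (d), the $w_n$ determine $h$, and $w_nU^x_u\subseteq K\otimes U^y_u$ for $u\in2^n$. Now $1\in U^x_{x\res n}$ by (iii), so $w_n\in K\otimes U^y_{x\res n}$. In other words,
\begin{equation}\label{eq_supp}
\text{if $t^s$ occurs in $w_n$, then }(x\res n,y\res n,s)\in T.
\end{equation}

Suppose that $h\neq0$. Then some $w_n$ is nonzero. Whenever $t^s$ occurs in $w_n$, some $t^{s'}$ with $s'$ extending $s$ occurs in $w_{n+1}$. So there is $\beta\in\Z^\omega$ such that $t^{\beta\res n}$ occurs in $w_n$ for all large $n$. By \eqref{eq_supp}, $\beta\in\omega^\omega$ and $(x,y,\beta)$ is a branch of $T$. Hence $xRy$.

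Suppose that $h$ is bijective. By \eqref{eq_supp}, applied to $h$ and to $h^{-1}$, neither $w_n$ nor its inverse has a negative exponent. So $w_n$ is a unit of $K[t_0,\dots,t_{n-1}]$, that is, a nonzero constant. Then \eqref{eq_supp} gives $(x\res n,y\res n,0^n)\in T$ for all $n$, and $x=y$ by (v).
\end{claimproof}

\noindent The theorem follows.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Suppose first that $\mathcal P$ contains a nonabelian group. Then (1) fails. Choose $S\in\mathcal P$ as in Lemma~\ref{lem_S}. The groups $H(\Gamma)$ are subgroups of powers of $S$, so they belong to $\mathcal P$. By Lemma~\ref{lem_graphs} and Theorem~\ref{th_nonab}, every analytic quasi-order on $2^\omega$ has a separating reduction $x\mapsto H(\Gamma_x)$ to $\quot$. So (2) holds by Proposition~\ref{prop_univ}.

Suppose next that $\mathcal P$ contains a countable torsion-free abelian group that is not free. Again (1) fails. Choose $A\in\mathcal P$ as in Lemma~\ref{lem_A}. The groups $G(M)$ embed into $A^{(\omega)}$, so they belong to $\mathcal P$. Given an analytic quasi-order on $2^\omega$, we apply Theorem~\ref{th_ab} to its converse and obtain a separating reduction $x\mapsto G(M^x)$ to $\quot$. So (2) holds by Proposition~\ref{prop_univ}.

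In the remaining case, all the groups in $\mathcal P$ are abelian and the countable torsion-free ones are free. For a prime $p$, the group $\prod_n\Z/p^n\Z$ contains $\Z[1/\ell]$ for every prime $\ell\neq p$. For an infinite set $\pi$ of odd primes, $\prod_{p\in\pi}\Z/p\Z$ contains $\Z[1/2]$. So none of these products belongs to $\mathcal P$. It follows that a single integer $m\geq1$ kills every torsion element of every group in $\mathcal P$. If $G\in\mathcal P$ is countable, then $mG$ is torsion-free, hence free, and so
\[
G\cong mG\oplus\{g\in G:mg=0\}.
\]
By Fact~\ref{fact_ab}(1), $G$ is a direct sum of copies of $\Z$ and of the groups $\Z/d\Z$ with $d\mid m$. Thus (1) holds, and there are only countably many such $G$ up to isomorphism. In particular equality on $2^\omega$ does not reduce to $\quot$ on $\mathcal P$, so (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_abelian}]
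The torsion-free abelian groups form a prevariety that contains $\Q$, so they satisfy alternative (2) of Theorem~\ref{th_main}. This implies completeness. A reduction of an equivalence relation to $\quot$ is also a reduction to bi-epimorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_var}]
A quasivariety is a prevariety axiomatized by universal sentences, so its countable members form a Borel set. If $\Z\in\mathcal P$, then every finitely generated subgroup of $\Q$ is in $\mathcal P$, and hence $\Q\in\mathcal P$. If $\Z\notin\mathcal P$, then closure under products forces $\mathcal P$ to have bounded exponent. Therefore alternative (1) of Theorem~\ref{th_main} holds exactly when $\mathcal P$ is a class of abelian groups of bounded exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_emb}]
For (1), take $A=\Z[1/2]$ and apply Proposition~\ref{prop_univ} to the separating reductions $x\mapsto G(N^x)$ of Theorem~\ref{th_ab}.

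For (2), we code compact metrizable abelian groups as closed subgroups of $\mathbb T^\omega$, where $\mathbb T=\mathbb R/\Z$. If $G$ is an abelian group on $\omega$, its Pontryagin dual $\widehat G$ is such a subgroup, and it is connected when $G$ is torsion-free. The set $\{(G,\chi):\chi\in\widehat G\}$ is Borel with compact sections, so the map $G\mapsto\widehat G$ is Borel \cite[Theorem~28.8]{Kec}. By duality, $G_1\quot G_2$ if and only if $\widehat{G_1}$ embeds into $\widehat{G_2}$ as a topological group. Now apply Theorem~\ref{th_abelian}.
\end{proof}

\end{document}
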